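# Catastrophic cracking at every strain and disorder in a spring-block model of surface fracture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spring-block model of Leung and Andersen was found numerically to change from localized to catastrophic cracking as the substrate coupling weakens, but only at large strain. We prove that, with periodic edges and with the most heavily loaded block slipping first, this change occurs at every strain and every amplitude of disorder. There is then no low-strain region in which catastrophic cracking is absent. At weak disorder the proof covers every sequential order of slips, and for synchronous slips it gives the exact threshold for a catastrophic first crack. We also prove that the mean fragment area grows at most quadratically with the ratio of the cracking and slipping thresholds.

---

A layer that dries on a rough substrate can relieve its stress by sliding or by breaking, and the balance between the two selects the crack pattern [1]. Theories of such collective failure are mostly of two kinds. Fiber bundles can be solved, but their rule for sharing load is prescribed. Lattice models derive the sharing from mechanics, but are known mainly through simulation [2].

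Leung and Andersen [3] introduced a lattice model controlled by the strain $s$, the disorder $A$, and the ratio $\kappa$ of the cracking and slipping thresholds. Their simulations showed small cracking events at low $\kappa$ and a catastrophe at high $\kappa$. The boundary between these phases appeared to stop at a critical end point. They argued that at smaller $s$, stress fluctuations of relative size $A/s$ keep all cracks localized.

Andersen, Sornette and Leung [4] simulated a periodic variant driven by expansion. They found abrupt rupture at large $\kappa$, and suggested that slips cause it by smoothing the disorder. Coarsening of the stress field was measured in Ref. [5]. Leung and Néda [6] obtained a mean fragment area proportional to $\kappa^2$ in a related model, from simulations and an argument they describe as nonrigorous. Weakly disordered fuse networks are also known to be brittle [7]. The closest theorems we know concern explosions in sandpiles [8], where no bonds break.

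In this Letter we prove that both regimes of Ref. [3] exist, with bounds independent of the system size. The proof has two parts. The first turns the smoothing idea of Ref. [4] into an inequality that holds even in the middle of an avalanche. The second shows that damage cannot come to rest in a smooth, highly stressed layer. Together they give catastrophic cracking at arbitrarily small strain, beyond the proposed end point.

## *Model:*

We use the linearized forces of Ref. [3], with the lattice constant and the slipping threshold set to one. Blocks $p$ form an $L\times L$ square lattice, $L\ge5$, and $0<s<1$. The spring constant $K$ increases from zero. Put
$$\sigma=Ks,\qquad \alpha=A/s,\qquad \mu=1/\sigma,\qquad r=\kappa/\sigma .$$

Let $z_p$ be the displacement of block $p$ from its lattice site, divided by $s$. Initially both components of $z_p$ lie in $[-\alpha,\alpha]$. Our results hold for every such initial state.

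For $e\in\{\pm e_1,\pm e_2\}$, an intact spring from $p$ to $p+e$ exerts the force $\sigma T_{p,e}$ on $p$, where
$$T_{p,e}=e+\tau_{p,e},\qquad \tau_{p,e}=C_e\,(z_{p+e}-z_p). \tag{1}$$
Here $C_{\pm e_1}=C_1=\mathrm{diag}(1,s)$ and $C_{\pm e_2}=C_2=\mathrm{diag}(s,1)$. Let $G_p=\sum T_{p,e}$ and $D_p=\sum C_e$, with both sums over the intact springs at $p$.

A spring is *overloaded* if $|T|>r$, and it then breaks. A block is *unstable* if $|G_p|>\mu$, and it then slips by
$$\delta=D_p^{-1}G_p \tag{2}$$
to its force-free position. We raise $\sigma$ until one block or spring reaches its threshold, and let that element slip or break. Ties are resolved arbitrarily. The ensuing relaxation at fixed $\sigma$ is an *event*.

Reference [3] does not specify the order of updates within an event. We call the dynamics *sequential* if blocks slip one at a time and all overloaded springs are removed after each slip. It is *greedy* if, in addition, the block with the largest $|G_p|$ always goes first. The dynamics is sequential except in Theorem 3. The edges are either free, as in Ref. [3], or periodic in $z$, as in Refs. [4,5].

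The reduced energy
$$E=\tfrac12\sum_{\text{intact}}T\cdot C_e^{-1}T \tag{3}$$
never increases. A slip lowers it by $\frac12\delta\cdot D_p\delta\ge\mu^2/8$, because the entries of $D_p$ are at most 4. Hence only finitely many slips occur below any given $\sigma$, and every event ends.

## *Results:*

Call an event *spanning* if it breaks all $L$ horizontal springs of one row, or at least one horizontal spring in each of $L-4$ rows. Its damage then extends across the sample, and it breaks at least $L-4$ springs.

**Theorem 1.**

(a) *Static cracking.* If $\kappa<1/4$, no block ever slips and every event breaks exactly one spring. This holds for free or periodic edges.

(b) *Dynamic cracking at any disorder.* For periodic edges and greedy dynamics, the first event that breaks a spring is spanning whenever
$$\kappa\ge\kappa_+(s,A)=\exp\!\big[4\times10^5\,(1+A/s)/s^4\big]. \tag{4}$$

(c) *Dynamic cracking in any order.* For periodic edges and any sequential dynamics, that event is spanning whenever
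$$\kappa\ge 11/s\qquad\text{and}\qquad A\le s^3/(210\,\kappa^2). \tag{5}$$

By (a) and (b), every line of fixed $s$ and $A$ passes from one regime to the other.

Next consider the final state. A *fragment* is a maximal set of blocks connected by springs that never break, and its area $f$ is its number of blocks. Let $\langle f\rangle$ be the mean over fragments.

**Theorem 2.** For free or periodic edges, any sequential dynamics and all parameter values,
$$\langle f\rangle^{1/2}\le\frac1{L^2}\sum_{\text{fragments}}f^{3/2}\le\Big(1+\frac{3A}{s}\Big)\Big(\frac{11\kappa}{s}+2\Big). \tag{6}$$

Thus an asymptotic law $\langle f\rangle\propto\kappa^{2\phi}$, as proposed in Ref. [3], requires $\phi\le1$. The measured value $\phi\approx1$ is the largest possible. Equation (6) also excludes a fragment that occupies a finite fraction of a large sample.

The transition is explained by the stress field before cracking, which we examine first.

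**Lemma 1 (smoothing).** Take periodic edges and any sequential dynamics. In every configuration before the first spring is removed, stable or not, all springs satisfy $|\tau|\le3\alpha$. If $\sigma>1$, they also satisfy
$$|\tau|\le\frac{46\alpha+2}{\ln\sigma}. \tag{7}$$

*Proof.* Let $u$ be the first component of $z$, extended periodically to $\mathbb Z^2$. The second component is treated in the same way with the axes exchanged. Define
$$\mathcal Lu(p)=\sum_e c_e\,[u(p+e)-u(p)],\qquad c_{\pm e_1}=1,\quad c_{\pm e_2}=s .$$
This is the first component of $G_p$, so $|\mathcal Lu|\le\mu$ between events and at the start of each event. A slip replaces $u(p)$ by the average of its neighbors with weights $c_e/(2+2s)$. Hence $|u|\le\alpha$ throughout, and $|\tau|\le2\sqrt2\,\alpha\le3\alpha$.

For Eq. (7) we use a two-point maximum principle, a device borrowed from partial differential equations [9].

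*Step 1: a comparison function.* Let $N=\lfloor\sigma^{1/4}\rfloor$ and $Q=\{x\in\mathbb Z^2:\|x\|_\infty<N\}$. Let $H$ equal 0 at the origin and 1 outside $Q$, with $\mathcal LH=0$ on $Q\setminus\{0\}$. Put
$$\tilde h(x)=2\alpha H(x)+\mu(N^2-x_1^2).$$
Define $h(0)=0$, $h=\min(2\alpha,\tilde h)$ on $Q\setminus\{0\}$, and $h=2\alpha$ outside $Q$. The function $h$ is even and nonnegative.

Suppose $x\ne0$ and $h(x)<2\alpha$. Then $h=\tilde h$ at $x$ and $h\le\tilde h$ at its four neighbors, so
$$\mathcal Lh(x)\le\mathcal L\tilde h(x)=-2\mu. \tag{8}$$
At every other $x\neq0$, $h$ takes its maximum value. Thus $\mathcal Lh\le0$ away from the origin. We claim that throughout an event, until a spring is removed,
$$|u(p)-u(q)|\le h(p-q)\quad\text{for all }p,q. \tag{9}$$

*Step 2: Eq. (9) holds whenever $|\mathcal Lu|\le\mu$.* Otherwise $u(p)-u(q)-h(p-q)$ has a positive maximum, which is attained because $u$ and $h$ take finitely many values. At the maximum, $p\ne q$ and $h(p-q)<2\alpha$. Comparison with the pairs $(p+e,q)$ gives $\mathcal Lu(p)\le\mathcal Lh(p-q)\le-2\mu$, a contradiction.

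*Step 3: a slip preserves Eq. (9).* Let $p$ slip to the value $u'(p)$. If $q$ is a periodic image of $p$, the difference remains zero. For any other $q$,
$$|u'(p)-u(q)|\le\sum_e\frac{c_e}{2+2s}\,h(p+e-q)\le h(p-q).$$

*Step 4: the size of $h(e)$.* By Dirichlet's principle [10], $2H(e_1)+2sH(e_2)$ is the effective conductance from the origin to the exterior of $Q$, with bond conductances $c_e$. Short-circuiting each shell $\|x\|_\infty=k$ can only increase it. Shells $k$ and $k+1$ are joined by a total conductance $2(1+s)(2k+1)$, and
$$\sum_{k=0}^{N-1}\frac1{2k+1}\ge\tfrac12\ln(2N+1)\ge\tfrac18\ln\sigma .$$
The effective conductance is therefore at most $32/\ln\sigma$, so $c_eH(e)\le16/\ln\sigma$.

By Eqs. (1) and (9), each component of $\tau$ is bounded in magnitude by
$$c_eh(e)\le\frac{32\alpha}{\ln\sigma}+\sigma^{-1/2}\le\frac{32\alpha+1}{\ln\sigma}.$$
Multiplying by $\sqrt2$ gives Eq. (7). ∎

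Let $X_0$ be the configuration just before the first removal of springs, and let $\sigma_c$ be the stress at that moment. Suppose $|\tau|\le\eta$ for all springs in $X_0$. Some spring has reached its threshold, so $r\le1+\eta$. On the other hand, the first component of $T_{p,e_1}$ averages to 1 along an intact periodic row. A spring must therefore break before $r$ falls below 1. Hence
$$1\le r\le1+\eta,\qquad\frac{\kappa}{1+\eta}\le\sigma_c\le\kappa. \tag{10}$$

Taking $\eta=3\alpha$ shows that $\sigma_c\to\infty$ with $\kappa$. Equation (7) then gives $\eta=O(1/\ln\kappa)$ at fixed $s$ and $A$. This proves the asymptotic onset $K\simeq\kappa/s$ estimated in Ref. [3]. It also shows that the relative stress fluctuations at onset tend to zero, rather than remaining of order $A/s$ as assumed in the argument for an end point.

We now turn to the cracking event.

**Lemma 2 (no arrest).** Take periodic edges and sequential dynamics. Suppose $|\tau|\le\eta$ in $X_0$, where
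$$0<m\le s/10,\qquad\eta\le s^2m^2/70. \tag{11}$$
Let $X_1$ be a configuration of the same event, after the first removal, with no overloaded spring and with $|G_p|\le m$ everywhere. Suppose every slip between $X_0$ and $X_1$ had $|G_p|>m$. Then the event is spanning.

*Proof.* The first removal involves either a single spring or springs attached to the block that has just slipped. Call the ends of these springs *seeds*. They form a connected set that meets at most three rows.

Call a block *active* if it is a seed or slips between $X_0$ and $X_1$. A spring between two inactive blocks stays intact and keeps its value from $X_0$. A block whose four springs are intact and unchanged has $|G_p|\le4\eta<m$ and cannot slip. So a block that slips for the first time is a seed or is adjacent to a block that slipped earlier. The active set is therefore connected, and the rows it meets form an arc of the periodic sample.

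*Step 1: a row in which a block slips loses a horizontal spring.* Consider the first slip in that row after $X_0$, and suppose that the row is still intact. By Eq. (2), $|\delta|\ge m/4$, so $|C_1\delta|\ge sm/4$. After the slip, the two horizontal springs of the block have values within $\eta$ of $\pm e_1-C_1\delta$. By the parallelogram law, one of them satisfies
$$|T|\ge\sqrt{1+s^2m^2/16}-\eta\ge1+s^2m^2/33-\eta>1+\eta\ge r .$$
That spring breaks.

If the active set meets at least $L-1$ rows, then at least $L-4$ rows contain a slip, and we are done. Otherwise some row $j$ contains an active block while rows $j+1$ and $j+2$ contain none. We show that row $j$ has then lost all its horizontal springs. Write $w_p$ for the change in $z_p$ from $X_0$ to $X_1$.

*Step 2: row $j$ is attached to row $j+1$ and has moved little.* Let $p$ lie in row $j$, and let $p'=p+e_2$. The left, right and upper springs of $p'$ join inactive blocks. If its lower spring were broken, we would have $|G_{p'}|\ge1-3\eta>m$ in $X_1$. So that spring is intact, and $G_{p'}$ has changed by exactly $C_2w_p$. It follows that
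$$|C_2w_p|\le m+4\eta,\qquad|C_1w_p|\le(m+4\eta)/s. \tag{12}$$

*Step 3: row $j$ has a broken horizontal spring.* Suppose not. By Step 1 no block in the row has slipped, so the row contains a seed $p$. By Step 2 the spring that $p$ lost is its lower one. Its other three springs are unchanged, so $|G_p|\ge1-3\eta>m$ in $X_1$, a contradiction.

*Step 4: row $j$ has no intact horizontal spring.* Otherwise, by Step 3 and periodicity, some block $q$ in the row has a broken left spring and an intact right spring. Its right and upper springs pull at nearly a right angle. By Eqs. (11) and (12), and since $\eta\le s^4/7000$,
$$\begin{aligned}|T_{q,e_1}+T_{q,e_2}|&\ge\sqrt2-2\eta-|C_2w_q|-|C_1w_q|-|C_1w_{q+e_1}|\\&\ge\sqrt2-2\eta-3(m+4\eta)/s>1.11 .\end{aligned}$$
Only the lower spring can oppose this pull, and it carries at most $r\le1+\eta<1.001$. Hence $|G_q|>0.1\ge m$, a contradiction. ∎

*Proof of Theorem 1.* (a) Each intact spring exerts a force of at most $\kappa$, so the net force on a block is at most $4\kappa<1$. No block moves, and removing one spring changes no other spring.

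(b) Take $m=s/10$ and $\eta=s^4/7000$. Equation (10), applied with the bound $3\alpha$, and Eq. (4) give
$$\ln\sigma_c\ge\ln\kappa-3\alpha\ge7000\,(46\alpha+2)/s^4 .$$
Thus $\mu\le m$, and Lemma 1 gives $|\tau|\le\eta$ in $X_0$.

Let $X_1$ be the first configuration after the first removal in which no spring is overloaded and $|G_p|\le m$ everywhere. It exists because the event ends and $\mu\le m$. Until then, the greedy rule moves only blocks with $|G_p|>m$. Lemma 2 applies.

(c) Take $\eta=3\alpha$ and $m=\mu=1/\sigma_c$, and let $X_1$ be the end of the event. Equations (5) and (10) give $1/\kappa\le m\le(1+\eta)/\kappa\le s/10$. They also give $\eta\le s^2/(70\kappa^2)\le s^2m^2/70$. Lemma 2 applies. ∎

The bound on fragments follows from an energy balance, a tool used heuristically in Ref. [6] for slip sizes. A fragment must slide in order to contract, and the energy available for sliding is limited by the strength of the springs.

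*Proof of Theorem 2.* The ratio of the two entries of $D_p$ lies in $[s,1/s]$, so $\delta\cdot D_p\delta\ge\sqrt s\,|D_p\delta|\,|\delta|$. A slip at stress $\sigma$ therefore lowers $E$ by
$$\Delta E\ge\sqrt s\,|\delta|/(2\sigma).$$

Let $E(\sigma)$ be the energy after all events up to stress $\sigma$. There are at most $2L^2$ springs. Initially each contributes at most $(1+3\alpha)^2/2$ to $E$, and between events each contributes at most $r^2/(2s)$. Hence
$$E(\sigma)\le L^2\min\{(1+3\alpha)^2,\ \kappa^2/(s\sigma^2)\}.$$
The slips that occur above stress $\sigma$ lower the energy by at most $E(\sigma)$ in total. The total length $\Lambda$ of all slips therefore obeys
$$\Lambda\le\frac2{\sqrt s}\sum_{\text{slips}}\sigma\,\Delta E\le\frac2{\sqrt s}\int_0^\infty E(\sigma)\,d\sigma\le\frac{4(1+3\alpha)\kappa}{s}\,L^2. \tag{13}$$
In particular, every $z_p$ has a limit $z_p^\infty$, and $\sum_p|z_p^\infty|\le\Lambda+\sqrt2\,\alpha L^2$.

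Since $r\to0$, every surviving spring has $T=0$ in the limit, that is, $z^\infty_{p+e}-z^\infty_p=-e$. A fragment thus cannot wind around a periodic sample, and we may regard it as a subset of $\mathbb Z^2$. All its blocks share one value $Z=p+z_p^\infty$.

Among planar sets of area $f$, the disc centered at $Z$ minimizes $\int|x-Z|\,d^2x$. Applying this to the union of the unit squares centered on the sites of the fragment gives
$$\sum_{p\in\text{fragment}}|z_p^\infty|=\sum_{p\in\text{fragment}}|p-Z|\ge\frac{2f^{3/2}}{3\sqrt\pi}-\frac f{\sqrt2}.$$
Summing over fragments,
$$\sum f^{3/2}\le\frac{3\sqrt\pi}{2}\Big[\frac{4(1+3\alpha)\kappa}{s}+\sqrt2\,\alpha+\frac1{\sqrt2}\Big]L^2 ,$$
which implies the second inequality in Eq. (6). The first follows from Jensen's inequality and $\sum f=L^2$. ∎

Finally, we check that the catastrophe is not peculiar to sequential updating. In *synchronous* dynamics each sweep first removes all overloaded springs, and then moves all unstable blocks at once according to Eq. (2). Here the first crack becomes catastrophic exactly at $\kappa=1$ in the limit of weak disorder.

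**Theorem 3.** Take periodic edges and synchronous dynamics. Fix $s$ and $\kappa$, and let $A$ be sufficiently small, independently of $L$. If $\kappa<1$, the first event breaks one spring. If $1<\kappa<1+2s$, it opens a connected crack of at least $L/2-2$ springs.

*Proof.* Let $\eta=3\alpha$. If $4\eta<1/\kappa$, no block slips before the first spring breaks, and Eq. (10) gives $1/\kappa\le\mu\le(1+\eta)/\kappa$. The two ends of that spring then have $|G_p|$ within $3\eta$ of 1. For $\kappa<1$ and small $\eta$ they are stable, and the event ends.

Now let $1<\kappa<1+2s$ and $d=1/(1+2s)$. For small $\eta$,
$$d+7\eta<\mu<1-3\eta,\qquad4\eta\le d,\qquad\sqrt{1+s^2d^2}>1+5\eta. \tag{14}$$
By symmetry, let the first broken spring join $(-1,0)$ and $(0,0)$. A block at lattice distance $n$ from this pair cannot slip before sweep $n+1$.

Define the front $n$ as $\{(i,j):i,j\ge0,\ i+j=n\}$, for $n\le L/2-2$. Its blocks are at distance $n$, and all their neighbors at smaller distance belong to front $n-1$. Consider the staircase $p_0=(0,0)$, $p_1=(0,1)$, $p_2=(1,1)$, $p_3=(1,2),\dots$, with $p_{-1}=(-1,0)$.

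We claim that $p_n$ is the only block of front $n$ to slip in sweep $n+1$. We also claim that at that moment its spring to $p_{n-1}$ is broken and its other three springs are unchanged. Both statements hold for $n=0$.

Assume them for $n$, and put $e=p_n-p_{n-1}$ and $e'=p_{n+1}-p_n$. Equation (2) gives $|\delta-de|\le3\eta$. The consequences for front $n+1$ follow from Eq. (14):

- The spring to $p_{n+1}$ is within $4\eta$ of $e'-sd\,e$, so it breaks. Block $p_{n+1}$ then has $|G|\ge1-3\eta>\mu$ and slips.
- The spring to $p_n+e$ has $|T|\le1-d+4\eta\le r$ and survives. That block has $|G|\le d+7\eta<\mu$ and stays.
- All other springs attached to front $n+1$ are unchanged.

This completes the induction. The springs along the staircase all break, and consecutive ones border a common lattice cell, so they form one crack. ∎

## *Conclusion:*

We have proved that the model of Ref. [3] has both a localized and a catastrophic regime. With periodic edges and greedy dynamics, both occur at every strain and every amplitude of disorder. Slips make the stress almost uniform before the first spring breaks, and in such a layer the corner of a damaged region cannot be balanced. For either kind of edge, an energy balance bounds the mean fragment area by a multiple of $\kappa^2$ at large $\kappa$.

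The bound $\kappa_+$ is enormous and is surely far from optimal. It does not conflict with the simulations of Ref. [3], which stopped at $\kappa=30$. It does show that, for the dynamics of Theorem 1(b), localized cracking at low strain cannot persist to all $\kappa$.

We have not proved the catastrophe for free edges, or for arbitrary update order at strong disorder. We also do not show that a single critical value separates the two regimes at fixed disorder. The observed $L^2$ size of the largest event and the critical avalanche exponent remain numerical results.
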